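# No Macroscopic Quantum State of Tunneling Systems in Glasses: Bounds for Arbitrary Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kink in the dielectric constant of BaO-Al₂O₃-SiO₂ glass at 5.84 mK, and a sensitivity to fields of 10 μT below that temperature, have been ascribed to a macroscopic quantum state of tunneling systems. We prove that the interacting tunneling model admits no coherent motion of a macroscopic number of systems, at any temperature and for any strength and range of the interaction. We also bound the orbital effect of a magnetic field on the mean dielectric constant, at any frequency and drive, and find it below the experimental noise. The clusters assumed in later orbital theories violate a free-energy bound by at least three orders of magnitude. The origin of the kink itself remains open.

---

Below 1 K the properties of glasses are governed by tunneling systems (TSs), groups of atoms that move between two positions [1]. Each TS has an asymmetry $\Delta_i$ and a tunneling amplitude $\Delta_{0i}>0$, both random. Strain and electric fields couple to its position $\sigma_i^z$. For $N$ interacting TSs the Hamiltonian is therefore

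$$H=\frac12\sum_{i=1}^N\left(\Delta_i\sigma_i^z-\Delta_{0i}\sigma_i^x\right)+H',\qquad [H',\sigma_i^z]=0 .\tag{1}$$

We put no other restriction on $H'$. It may contain Ising couplings of any sign and range, many-body terms, and phonons with their coupling to the TSs. The phonon space is truncated to a finite dimension, on which none of our bounds depends.

Strehlow, Enss, and Hunklinger [2] observed a kink in the dielectric constant $\varepsilon$ of BaO-Al₂O₃-SiO₂ at 5.84 mK. Below it, $\varepsilon$ followed field changes of order 10 μT. They suggested a transition to a coherent state of many TSs, with a macroscopic wave function that couples to the field. Magnetic effects were later found at higher temperatures and fields [3,4]. Kettemann, Fulde, and Strehlow [5] attributed them to the Aharonov-Bohm phase of strongly coupled TSs. This required collective charges of $4\times10^5e$, and the transition was interpreted as the growth of such clusters to macroscopic size [3]. Other orbital theories followed [6], notably Jug's model of coherent clusters in multiple wells [7]. Nuclear quadrupoles explain the field dependence of polarization echoes [8], but the calculated effect on $\varepsilon$ is too small [9]. Paramagnetic centers have also been considered [10].

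Arguments against a collective state have so far relied on approximations or extra hypotheses. Schechter and Stamp [11] used droplet scaling to argue that random asymmetries destroy glass order. Rigorous limits on macroscopic coherence are known for short-range interactions, with constants that diverge as $T\to0$ [12], and for ground states with a sufficiently large gap [13]. TSs in glasses are gapless and interact as $1/r^3$, so neither result applies to them.

Here we derive bounds that hold for every $H'$. We first treat the coherence of the TSs, then their response to a magnetic field, and finally drop the two-level approximation.

A macroscopic quantum state can mean a condensate with a free phase, or a superposition of configurations that differ in many TSs. A condensate of TS excitations is excluded by a variant of Bloch's theorem on currents [14]. Add a symmetry-breaking source $-\frac12\sum_i\boldsymbol\eta_i\cdot\boldsymbol\sigma_i$ to $H$. The commutator of the total Hamiltonian with $\sigma_i^z$ has zero thermal average, which gives

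$$(\Delta_{0i}+\eta_i^x)\langle\sigma_i^y\rangle=\eta_i^y\langle\sigma_i^x\rangle .\tag{2}$$

Thus $\langle\sigma_i^y\rangle$ vanishes with the source, uniformly in $N$ and $T$. The condensate amplitude is $\Psi_i=\frac12\langle\mathbf e_i\cdot\boldsymbol\sigma_i-i\sigma_i^y\rangle$, where $\mathbf e_i$ is a unit vector in the $xz$ plane. It is therefore real, and there is no U(1) family of states.

The second meaning is the one used in Refs. [3,5], and it needs a quantitative measure. Let $|k\rangle$ be the eigenstates of $H$, with energies $E_k$ and Boltzmann weights $p_k$ at $\beta=1/k_BT$. For each transition $\alpha=(k,l)$ with $\omega_\alpha=E_l-E_k>0$, define the positive semidefinite matrix

$$M^\alpha_{ij}=(p_k-p_l)\,\mathrm{Re}\,\langle k|\sigma_i^z|l\rangle\langle l|\sigma_j^z|k\rangle .$$

For real weights $|f_\alpha|\le1$, which may depend on the sample, set

$$C_{ij}=\sum_\alpha f_\alpha M^\alpha_{ij},\qquad n_i=\sum_j C_{ij}^2 .\tag{3}$$

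With $f_\alpha=1$, the number $n_i$ counts the TSs that move coherently with TS $i$. For example, if $n$ TSs tunnel together between two degenerate configurations with splitting $E$, then $|C_{ij}|=\tanh(\beta E/2)$ within the cluster, and $n_i=n\tanh^2(\beta E/2)$. With $f_\alpha=\sin(\omega_\alpha t/\hbar)$ and time-reversal symmetry, $2C_{ij}$ is the response function $i\langle[\sigma_j^z(t),\sigma_i^z]\rangle$.

Let a bar denote the disorder average, and write

$$A_j=\Delta_{0j}\langle\sigma_j^x\rangle,\qquad \chi_i=-2\,\partial\langle\sigma_i^z\rangle/\partial\Delta_i .$$

Our first main result is the following. *Suppose that the probability density of $\Delta_i$, given all other parameters, is at most $\rho$. Then for every $H'$, $N$, $T>0$, and choice of weights,*

$$S_i\equiv\sum_j\frac{C_{ij}^2}{A_j}\le\frac{\chi_i}{2},\qquad \overline{S_i}\le2\rho .\tag{4}$$

*If all $\Delta_{0j}\le\Delta_{\rm m}$, then*

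$$n_i\le\frac{\Delta_{\rm m}}{2k_BT},\qquad \overline{n_i}\le2\rho\Delta_{\rm m}.\tag{5}$$

*The last bound also holds at $T=0$.*

The proof uses two moments of the matrices $M^\alpha$. Since $H'$ commutes with all positions, $[\sigma_i^z,[H,\sigma_j^z]]=2\delta_{ij}\Delta_{0j}\sigma_j^x$. For a real vector $b$ and $O=\sum_jb_j\sigma_j^z$, inserting eigenstates gives

$$\sum_\alpha\omega_\alpha\, b\cdot M^\alpha b=\tfrac12\langle[O,[H,O]]\rangle=\sum_jA_jb_j^2 .\tag{6}$$

The first moment is thus diagonal however strong the interaction is, and $0\le A_j\le\Delta_{0j}$. If $A_j=0$, column $j$ of every $M^\alpha$ vanishes, and that term is omitted from $S_i$.

The inverse moment appears in the static susceptibility,

$$\chi_i=2\sum_\alpha\frac{M^\alpha_{ii}}{\omega_\alpha}+\beta\Big[\sum_{E_k=E_l}p_k|\langle k|\sigma_i^z|l\rangle|^2-\langle\sigma_i^z\rangle^2\Big].\tag{7}$$

The bracket is nonnegative, because the terms with $k=l$ already sum to at least $\langle\sigma_i^z\rangle^2$. Hence $\sum_\alpha M^\alpha_{ii}/\omega_\alpha\le\chi_i/2$. Moreover, $(p_k-p_l)/\omega_\alpha\le\beta(p_k+p_l)/2$ and $(\sigma_i^z)^2=1$ imply $\chi_i\le\beta$.

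Now choose $b_j=C_{ij}/A_j$. Applying the Cauchy-Schwarz inequality first to each $M^\alpha$ and then to the sum over $\alpha$, we obtain

$$S_i=\sum_\alpha f_\alpha(M^\alpha b)_i\le\sum_\alpha\sqrt{M^\alpha_{ii}\;b\cdot M^\alpha b}\le\Big(\sum_\alpha\frac{M^\alpha_{ii}}{\omega_\alpha}\Big)^{1/2}\Big(\sum_jA_jb_j^2\Big)^{1/2}.$$

The last factor is $S_i^{1/2}$, so $S_i\le\chi_i/2$.

Finally, $\chi_i\ge0$ and $|\langle\sigma_i^z\rangle|\le1$ give $\int\chi_i\,d\Delta_i\le4$ for any fixed values of the other parameters. Therefore $\overline{\chi_i}\le4\rho$, which proves Eq. (4). Equation (5) follows from $A_j\le\Delta_{\rm m}$ and $\chi_i\le\beta$. Fatou's lemma extends the bound on $\overline{n_i}$ to $T=0$.

Moment inequalities for a single observable are standard [15], and averaging over one local parameter is Wegner's idea from localization theory [16]. The new step is to combine them in matrix form, so that a single-site average controls the correlations with all other TSs.

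The constant in Eq. (4) is optimal. Independent TSs at $T=0$, with $f_\alpha=1$, have $S_i=\Delta_{0i}^2/(\Delta_i^2+\Delta_{0i}^2)^{3/2}$. The integral of this over $\Delta_i$ is 2, so a broad flat distribution gives $\overline{S_i}\to2\rho$. No interaction can raise $\overline{S_i}$ above this noninteracting value.

For asymmetries uniform in $[-W,W]$, Eq. (5) reads $\overline{n_i}\le\Delta_{\rm m}/W$, which is at most of order one in the tunneling model. The expected fraction of TSs with $n_i\ge n$ is at most $\Delta_{\rm m}/(Wn)$ at every temperature. For $\Delta_{\rm m}/k_B=10$ K and $T=5.84$ mK, every sample also obeys $n_i<860$. In contrast, a cluster of $2\times10^5$ TSs of charge $2e$, with the minimum splitting of 12.2 mK used in Ref. [3], would have $n_i>10^5$.

Equation (5) also settles the question by a standard criterion. The quantum Fisher information of $O=\sum_ib_i\sigma_i^z$ is $F_Q=4\,b\cdot Cb$, with $f_\alpha=\tanh(\beta\omega_\alpha/2)$ [17]. A macroscopic superposition of positions requires $F_Q\propto N^2$ for some choice of $|b_i|\le1$ [18]. But $b\cdot Cb\le N(\sum_in_i)^{1/2}$, so

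$$\overline{\max_b F_Q}\le4\,(2\rho\Delta_{\rm m})^{1/2}N^{3/2}.\tag{8}$$

This holds down to $T=0$ and at any critical point, even if $b$ is adapted to the sample.

We turn to the magnetic field. The experiment was performed at 1 kHz with a strong drive, so an equilibrium argument is not enough. We allow any protocol that starts from the Gibbs state of Eq. (1), applies a time-dependent electric field coupled to the $\sigma_i^z$, and computes a reading $\varepsilon$ from the polarization. We compare two runs in static fields $B_0$ and $B$. The coupling to the field is orbital, and $H'$ and the dipole moments do not depend on it.

The field attaches Aharonov-Bohm phases to the tunneling paths $a$ of each TS:

$$\Delta_{0i}(B)=\sum_at_{ia}e^{i\theta_{ia}(B)},\qquad t_{ia}>0,\qquad|\theta_{ia}|\le\theta<\pi/2 .$$

Two equal paths give the cosine law of Ref. [5]. The phase of $\Delta_{0i}$ is removed by a rotation generated by $\sigma_i^z$, which commutes with $H'$, the drive, and the polarization. Only the modulus matters, and it lies between $\cos\theta\sum_at_{ia}$ and $\sum_at_{ia}$. Between the two runs, $\ln|\Delta_{0i}|$ therefore changes by at most $u=-\ln\cos\theta$. We also allow a diamagnetic change of $\Delta_i$ of at most $v$.

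For this part only, we assume that the disorder has a Gaussian component. All $t_{ia}$ of TS $i$ contain a common factor $e^{s\xi_i}$, and $\Delta_i$ contains a term $w\zeta_i$, where $\xi_i$ and $\zeta_i$ are independent standard normal variables. Everything else, including the field-induced shifts, is arbitrary and held fixed. Let $\mathrm{std}(\varepsilon)$ be the resulting standard deviation of the reading at $B_0$.

Our second main result is that *for every interaction, temperature, frequency, and drive amplitude,*

$$\left|\overline{\varepsilon(B)}-\overline{\varepsilon(B_0)}\right|\le\mathrm{std}(\varepsilon)\sqrt{e^{\kappa^2}-1},\qquad\kappa^2=N\left(\frac{u^2}{s^2}+\frac{v^2}{w^2}\right).\tag{9}$$

To prove it, collect the $\xi_i$ and $\zeta_i$ in a vector $y$ and write $\varepsilon(B_0)=g(y)$. By the reduction above, changing the field is the same as shifting the disorder. That is, $\varepsilon(B)=g(y+c)$ for a fixed vector $c$ with $|c|\le\kappa$. A change of integration variable gives

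$$\overline{g(y+c)}=\overline{g\Lambda},\qquad\Lambda=e^{c\cdot y-|c|^2/2},\qquad\overline\Lambda=1,\qquad\overline{\Lambda^2}=e^{|c|^2}.$$

The difference of the means is thus $\overline{(g-\bar g)(\Lambda-1)}$, and the Cauchy-Schwarz inequality yields Eq. (9). Equality holds for $g=\Lambda$ and $|c|=\kappa$, so the bound cannot be improved without information about $g$. The last step is the Hammersley-Chapman-Robbins inequality [19]. Trading a control parameter for a change of the disorder follows Chayes *et al.* [20].

For estimates we take ions of charge $q=2e$ and mass $m=16$ u that move within $R=2$ Å of their sites. Their Langevin diamagnetic energy is at most

$$E_L(B)=\frac{q^2B^2R^2}{8m}=k_B\times1.4\ \mathrm{nK}\times(B/1\,\mathrm T)^2 .$$

With $B_0=20$ μT [2] and $B=30$ μT, two paths enclosing an area $\pi R^2$ have $\theta=\pi R^2qB/2\hbar=5.7\times10^{-9}$. Hence $u=1.6\times10^{-17}$. We set $v=2E_L$, $s=1/2$, and $w/k_B=1$ K. The TS spacing of 10 nm assumed in Ref. [3] gives $N=5\times10^{15}$ in the 5 mm³ sample, and $\kappa=2.3\times10^{-9}$.

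The reported signal stands out above a relative scatter of $10^{-8}$ [2]. Equation (9) keeps the mean effect below that scatter even if $\mathrm{std}(\varepsilon)$ is as large as $\varepsilon$ itself. Raising $N$ to $10^{19}$, a few percent of all atoms, would still require microscopic disorder alone to change $\varepsilon$ by about 10% between macroscopic samples. With ordinary self-averaging, $\mathrm{std}(\varepsilon)\sim\varepsilon/\sqrt N$, the relative bound is $3\times10^{-17}$.

Equation (9) concerns the mean. If the effect has the same sign in all samples, Markov's inequality turns it into a bound for typical individual samples. An effect whose sign varies between samples is not excluded by Eq. (9).

Within Eq. (1), then, interactions produce neither macroscopic coherence nor a systematic field effect of the observed size. The ring and multiple-well theories [5–7] go beyond Eq. (1), so we now drop the two-level approximation.

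Consider $n$ distinguishable spinless ions, each confined within a distance $R$ of its site $\mathbf r_j$, in any real, locally integrable many-body potential that is bounded below. This includes phonon dressing and a static electric field $\mathcal E$. For all $T$ and $\mathcal E$, the free energy obeys

$$0\le G\equiv F(B,T,\mathcal E)-F(0,T,\mathcal E)\le nE_L(B).\tag{10}$$

For several ionic species the right side is a sum over the ions.

Both inequalities are standard. The left one is the diamagnetic inequality $\mathrm{Tr}\,e^{-\beta H(B)}\le\mathrm{Tr}\,e^{-\beta H(0)}$ [21]. For the right one, choose the gauge $\mathbf B\times(\mathbf x_j-\mathbf r_j)/2$ separately for each ion, and use the zero-field Gibbs state as a trial state. Its kernel is real, so the term linear in $B$ has zero mean. The quadratic term is at most $E_L$ per ion. We draw three consequences.

First, a charged Ginzburg-Landau order parameter would give a slab of thickness $\ell$, in a weak parallel field, a free-energy density proportional to its stiffness times $B^2\ell^2$. The bound per volume in Eq. (10) is independent of $\ell$. The bulk stiffness therefore vanishes, however the order parameter is dressed. This is the reasoning of Kohn and Leggett for insulators and solids [22].

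Second, define the equilibrium permittivity by $\frac12\varepsilon_0(\varepsilon-1)\mathcal E^2V=F(B,T,0)-F(B,T,\mathcal E)$, where $V$ is the volume. Applying Eq. (10) at both electric fields gives, for every individual sample,

$$|\varepsilon(B)-\varepsilon(0)|\le\frac{2nE_L(B)}{\varepsilon_0\mathcal E^2V}.\tag{11}$$

Let all atoms take part, $n/V=10^{29}\,\mathrm m^{-3}$, and use the value $\mathcal E=120$ kV/m quoted in Ref. [2]. The change of $\varepsilon$ between 20 and 30 μT is then at most $4\times10^{-11}$.

Third, Eq. (10) tests the level schemes of the orbital theories directly, whatever the measuring frequency. These theories describe a cluster as a doublet with splitting $E(B)$, so that

$$F=F_0(B)-k_BT\ln\left[2\cosh\frac{E(B)}{2k_BT}\right].$$

The unspecified offset $F_0$ cancels when two temperatures are compared, and Eq. (10) requires

$$nE_L(B)\ge|G(T_1)-G(T_2)| .\tag{12}$$

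If the field closes a splitting $\Delta_0$, the choice $T_1=0$ and $k_BT_2=\Delta_0$ gives

$$nE_L\ge\left(\tfrac12-\ln\cosh\tfrac12\right)\Delta_0\approx0.38\,\Delta_0 .$$

In Ref. [3], splittings of at least 12.2 mK close at 0.1 T, half the flux period. This requires $n\ge3\times10^8$, whereas the fitted charge corresponds to $2\times10^5$ ions. With the parameters of Ref. [7], a gap of 30 mK grows to about 55 mK in a field of 30 mT normal to the loop. Comparing $T_1=0$ with $T_2=30$ mK makes the right side of Eq. (12) about $k_B\times5$ mK. This requires $n>10^9$, against the 5 to 10 ions proposed there.

To conclude, the interacting tunneling model supports neither a condensate of TS excitations nor a macroscopic superposition of TS positions, at any coupling or temperature. Orbital coupling cannot give a systematic microtesla effect of the reported size within that model, nor an equilibrium effect of that size for localized ions in general. These results do not dispute the measurements, and they do not explain the kink at 5.84 mK. A conventional freezing transition is not excluded, because static thermal correlations do not enter $C_{ij}$. The bounds point to degrees of freedom omitted here as the source of the field sensitivity, such as electronic or nuclear spins, or the metallic parts of the sensor.

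---

[1] W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972); P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. **25**, 1 (1972).

[2] P. Strehlow, C. Enss, and S. Hunklinger, Phys. Rev. Lett. **80**, 5361 (1998).

[3] P. Strehlow, M. Wohlfahrt, A. G. M. Jansen, R. Haueisen, G. Weiss, C. Enss, and S. Hunklinger, Phys. Rev. Lett. **84**, 1938 (2000).

[4] M. Wohlfahrt, P. Strehlow, C. Enss, and S. Hunklinger, Europhys. Lett. **56**, 690 (2001).

[5] S. Kettemann, P. Fulde, and P. Strehlow, Phys. Rev. Lett. **83**, 4325 (1999).

[6] A. Langari, Phys. Rev. B **65**, 104201 (2002); A. Würger, Phys. Rev. Lett. **88**, 075502 (2002).

[7] G. Jug, Phys. Rev. B **79**, 180201(R) (2009); parameters as given in arXiv:0901.2294.

[8] A. Würger, A. Fleischmann, and C. Enss, Phys. Rev. Lett. **89**, 237601 (2002); P. Nagel, A. Fleischmann, S. Hunklinger, and C. Enss, *ibid.* **92**, 245511 (2004).

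[9] D. Bodea and A. Würger, J. Low Temp. Phys. **136**, 39 (2004).

[10] A. Borisenko and A. Bakai, Physica B **388**, 112 (2007).

[11] M. Schechter and P. C. E. Stamp, arXiv:cond-mat/0612571.

[12] T. Kuwahara and K. Saito, Phys. Rev. X **12**, 021022 (2022).

[13] B. Dakić and M. Radonjić, Phys. Rev. Lett. **119**, 090401 (2017).

[14] D. Bohm, Phys. Rev. **75**, 502 (1949).

[15] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[16] F. Wegner, Z. Phys. B **44**, 9 (1981).

[17] P. Hauke, M. Heyl, L. Tagliacozzo, and P. Zoller, Nat. Phys. **12**, 778 (2016).

[18] F. Fröwis and W. Dür, New J. Phys. **14**, 093039 (2012).

[19] J. M. Hammersley, J. R. Stat. Soc. B **12**, 192 (1950); D. G. Chapman and H. Robbins, Ann. Math. Stat. **22**, 581 (1951).

[20] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[21] B. Simon, Phys. Rev. Lett. **36**, 1083 (1976); *Functional Integration and Quantum Physics* (Academic, New York, 1979), Sec. 15.

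[22] W. Kohn, Phys. Rev. **133**, A171 (1964); A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).
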